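\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal growth of energy for $N$-body systems]
{Optimal growth of energy for $N$-body Schr\"odinger equations with time dependent potentials of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

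\begin{abstract}
We bound Sobolev norms of solutions of $N$-body Schr\"odinger equations whose two-body potentials are of any size and merely measurable in time. If the potentials have $\sigma$ spatial derivatives and the forces decay faster than $|y|^{-1-\delta}$, the $H^s$ norm is $O(|t|^{s/(2\sigma+1)})$ for $0\le s\le\sigma+1/2$. The exponent and the range are optimal. For $d\geq3$ the norms are bounded under a smallness condition in weak $L^{d/2}$ which does not involve derivatives. We also construct three particles on a line whose kinetic energy tends to infinity in probability.
\end{abstract}

\maketitle

\section{Introduction, Results}

The subject of this paper is the equation of $N\ge2$ particles in $\R^d$,
\begin{equation}\label{SE}
i\pa_tu=\Big(-\sum_{j=1}^N\frac1{2m_j}\Delta_j+\sum_{j<k}V_{jk}(t,x_j-x_k)\Big)u=:H(t)u ,
\end{equation}
where $u(t,x)\in\mathbb C^n$ and the $V_{jk}(t,y)$ are measurable $n\times n$ matrix functions. We ask how fast $\|u(t)\|_{H^s}$, and with it the energy $(H(t)u(t),u(t))$, can grow.

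For $N=2$ and smooth localized real potentials, Bourgain \cite{Bo} proved that Sobolev norms are bounded if the potential is small and $d\geq3$. For large potentials he proved that they are $O(|t|^\ep)$ but need not be bounded. Yajima \cite{Ya} extended the first result to all $N$. He takes $d\ge3$ and $V_{jk}=\kappa B_{jk}^*A_{jk}$, where the factors are bounded in $W^{m,p}\cap W^{m,q}$, $p<d<q$, and suitably differentiable in $t$. He shows that the $H^m$ norm is bounded when $|\kappa|<\kappa_m$. We know of no $N$-body version of the second result. The methods for tori and for operators with spectral gaps (see \cite{Bo2,MR}) do not apply, and the control of high energies is the remaining obstacle to asymptotic completeness for time periodic $N$-body systems (Skibsted \cite{Sk}).

We remove the smallness condition for all $N$ and $d$ and find the exact rate of growth. We write $\|\cdot\|$ for the $L^2$ norm, $\la y\ra=(1+|y|^2)^{1/2}$ and $D=-i\nabla$.

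\begin{assumption}\label{A}
Let $\sigma\ge0$ and $1/2<\rho\le1$. Each $V_{jk}$ is a sum $L+S$ of Hermitian matrix functions such that, uniformly in $t\in\R$,
\begin{gather}
|L(t,y)|\le C,\qquad |\pa_y^\alpha L(t,y)|\le C_\alpha\la y\ra^{-2\rho}\quad(|\alpha|\ge1),\label{AL}\\
\|\la y\ra^{2\rho}S(t,\cdot)f\|_{H^\sigma(\R^d)}\le C\|f\|_{H^\tau(\R^d)}\quad\text{for some }\tau<\sigma+1.\label{AS}
\end{gather}
If $d=3$ and $1/2\le\sigma<1$, a Coulomb term $Z(t)/|y|$, with $Z$ bounded and Hermitian, may be added.
\end{assumption}

Condition \eqref{AS} holds if $\la y\ra^{2\rho}S(t,\cdot)$ is bounded in $H^\sigma$ and $\sigma>d/2-1$, or if it is bounded in $W^{\sigma,\infty}$ and $\sigma$ is an integer.

\begin{theorem}\label{T1}
Let $d\ge1$ and suppose Assumption \ref{A}. There is a unique unitary propagator $U(t,t_0)$ such that $U(\cdot,t_0)\ph$ is a solution of \eqref{SE} in $L^\infty_{\rm loc}(\R,H^{1/2})$ for every $\ph\in H^{\sigma+1/2}$. For $0\le s\le\sigma+1/2$ and all $t,t_0\in\R$,
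\begin{equation}\label{main}
\|U(t,t_0)\ph\|_{H^s}\le C\|\ph\|_{H^s}+C|t-t_0|^{\frac{s}{2\sigma+1}}\|\ph\| .
\end{equation}
\end{theorem}

Thus the energy is $O(|t|^{2/(2\sigma+1)})$ if $\sigma\ge1/2$. If $V_{jk}=L$ satisfies \eqref{AL}, then $\sigma$ is arbitrary and all Sobolev norms are $O(|t|^\ep)$. This is Bourgain's bound for $N$ particles, long range potentials included. For Coulomb systems with time dependent charges the energy is $O(|t|^{2/3+\ep})$.

The next theorem contains that of \cite{Ya}. It reaches the scale invariant class, needs no regularity in $t$, and has one threshold for all $m$. Put $[W]_p=\sup_t\|W(t,\cdot)\|_{L^{p,\infty}(\R^d)}$.

\begin{theorem}\label{T2}
Let $d\ge3$. There is $\kappa_0>0$, depending only on $d$, $N$ and the masses, such that the following holds if all $[V_{jk}]_{d/2}\le\kappa_0$. The $V_{jk}$ need not be Hermitian in {\rm(1)}.
\begin{enumerate}
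\item For $\ph\in L^2$ there is a unique solution $u=U(\cdot,t_0)\ph\in C(\R,L^2)$ with $u(t_0)=\ph$ and $|V_{jk}|^{1/2}u\in L^2_{\rm loc}(\R,L^2)$. If $m\ge0$ is an integer and $[\pa_y^\alpha V_{jk}]_{d/2}<\infty$ for $|\alpha|\le m$, then $U(t,t_0)$ is bounded on $H^m$ uniformly in $t,t_0$.
\item If Assumption \ref{A} holds with $\rho=1$, then $U(t,t_0)$ is bounded on $H^s$ uniformly in $t,t_0$ for $0\le s\le\sigma+1/2$.
\end{enumerate}
\end{theorem}

Neither the rate nor the range in Theorem \ref{T1} can be improved.

\begin{theorem}\label{T3}
Let $d\ge1$, $N\ge2$, $\sigma\ge0$, $s>0$, and let $\Omega(t)$ be a positive function. In each of the following cases there are real scalar potentials, supported in a fixed ball and satisfying Assumption \ref{A}, with the stated property.
\begin{enumerate}
\item If $s\le\sigma+1/2$ and $\Omega(t)=o(t^{s/(2\sigma+1)})$, then for some $\ph\in H^s$
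\[
\limsup_{t\to\infty}\|U(t,0)\ph\|_{H^s}/\Omega(t)=\infty .
\]
\item If $s>\sigma+1/2$, then $\sup_{t,t_0\in[0,1]}\|U(t,t_0)\ph\|_{H^s}=\infty$ for some $\ph\in\mathcal S$.
\item If $\Omega(t)=O(t^\ep)$ for all $\ep>0$, the conclusion of {\rm(1)} holds with potentials all of whose derivatives in $(t,y)$ are bounded.
\end{enumerate}
\end{theorem}

The preprint \cite{So} considers $N=2$, $d\ge3$, with $V,\pa_tV,\nabla V,\Delta V$ bounded and decaying. It derives the bound $t^{1/5}$ for the $H^1$ norm, which is the rate \eqref{main} for $s=1$, $\sigma=2$. It also states a uniform $H^2$ bound. By Theorem \ref{T3}(3), that cannot hold without further hypotheses.

One might still hope that the energy is always bounded in probability. This fails as well.

\begin{theorem}\label{T4}
Let $d=1$ and $N\ge3$. There are real scalar $V_{jk}$, bounded in $\mathcal S(\R)$ uniformly in $t$, and $0\ne\ph\in L^2$ such that
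\[
\lim_{t\to\infty}\|\one_{|D|\le\lam}U(t,0)\ph\|=0\quad\text{for every }\lam>0 .
\]
\end{theorem}

Whether such states exist for time periodic potentials is the question raised in \cite{Sk}. Our potentials are not periodic, and we settle neither that question nor the case $d\ge2$.

The difficulty for $N\ge3$ is that a pair may stay bound while other particles are fast, so that high energy does not imply escape. We therefore prove a smoothing estimate, Theorem \ref{key}, in which each pair is measured by its own relative momentum only. It combines the positive commutator proof of local smoothing (see \cite{Doi}) with Graf's partition \cite{Gr}, which we use in momentum space and at every dyadic scale. After the preparations in \S\ref{s2} we state this estimate in \S\ref{s3}. In \S\ref{s4} we deduce Theorem \ref{T1} by interpolating with the $L^2$ conservation law, as Bourgain does. The estimate itself is proved in \S\ref{s5}, and Theorems \ref{T2}, \ref{T3} and \ref{T4} in \S\S\ref{s6}--\ref{s8}.

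\section{Notation and regularization of potentials}\label{s2}

We rescale $x_j$ by $\sqrt{2m_j}$, so that the kinetic energy is $-\Delta$ on $X=\R^N\otimes\R^d$. The relative position of a pair $a=(j,k)$ is then a multiple of $x^a=\sum_i\mathbf n_{a,i}x_i$, where $\mathbf n_a\in\R^N$ is a unit vector. We have $\mathbf n_a\cdot\mathbf n_b=0$ exactly when $a$ and $b$ are disjoint. We identify $x^a$ with the component of $x$ in $X^a=\mathbf n_a\otimes\R^d$, put $X_a=(X^a)^\perp$, and write $x=x^a+x_a$, $\xi=\xi^a+\xi_a$, $D=D^a+D_a$. After a harmless dilation of the potentials,
\[
H(t)=-\Delta+V(t),\qquad V(t)=\sum_aV_a(t,x^a).
\]
The \emph{spectrum} of a function is the support of its Fourier transform. By $C_b^\infty$ we denote the functions which are bounded with all their derivatives.

If there is no Coulomb term, let $\theta=0$. Otherwise fix $0<\theta<1/2$ with $0<\sigma-\theta<1/2$. For $\lam\ge1$ put
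\[
w_\lam(y)=(\lam^{-2}+|y|^2)^{-\theta/2}\la y\ra^{\theta-\rho},\qquad\text{so that } w_1(y)=\la y\ra^{-\rho}.
\]
These functions decrease in $|y|$, and as functions of one variable they are bounded in $L^2(\R)$. Moreover
\begin{equation}\label{w}
w_\lam\le w_\nu\le(\nu/\lam)^\theta w_\lam\quad(\lam\le\nu),\qquad
w_\lam(y)\le C\la\lam(y-y')\ra w_\lam(y').
\end{equation}

Fix a smooth radial $\beta$ with $0\le\beta\le1$, $\beta(y)=1$ for $|y|\le1$ and $\beta(y)=0$ for $|y|\ge2$. Let $P_1=\beta(D)$ and $P_\nu=\beta(D/\nu)-\beta(2D/\nu)$ for $\nu=2,4,\dots$. Sums over $\nu$ and $\lam$ are dyadic. For functions on $\R^d$ define
\[
\|f\|_Y^2=\sum_\nu\nu^{2\sigma+2}\|w_\nu P_\nu f\|^2,\qquad
\|f\|_{Y'}^2=\sum_\nu\nu^{2\sigma}\|w_\nu^{-1}P_\nu f\|^2 .
\]
For functions on $X$, we write $P_\nu^a$, $Y_a$, $Y_a'$ for the same objects formed in the variable $x^a$, the norms being taken in $L^2(X)$. We use the standard equivalence \cite[\S4.2.2]{ET}
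\begin{equation}\label{LP}
\sum_\nu\nu^{2r}\|w_1^{\pm1}P_\nu f\|^2\simeq\|w_1^{\pm1}f\|_{H^r}^2 .
\end{equation}

\begin{lemma}\label{dec}
Under Assumption \ref{A}, $V_a(t)$ and $|V_a(t)|$ are uniformly bounded from $H^1$ to $L^2$ and from $H^{1/2}$ to $H^{-1/2}$. Moreover $V_a=L_a+S_a$ with Hermitian terms which satisfy the following, uniformly in $t$.
\begin{enumerate}
\item[(a)] $L_a$ is bounded, has spectrum in the unit ball, and $|\nabla L_a|\le Cw_1^2$.
\item[(b)] The mollifications $S_a^{(k)}$ of $S_a$ in $y$ at scale $1/k$ satisfy, for every $\ep>0$ and uniformly in $k\ge1$,
\begin{equation}\label{P}
\|S_a^{(k)}f\|_{Y'}\le\ep\|f\|_Y+C_\ep\|w_1f\| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{AS} and duality, $S$ maps $H^{\sigma+1}$ to $H^\sigma$ and $H^{-\sigma}$ to $H^{-\sigma-1}$, hence $H^1$ to $L^2$. So does the Coulomb term, by Hardy's inequality. This property passes to $|V_a|$, and duality and interpolation give the bounds on $H^{1/2}$.

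Include $Z(1-\beta)/|y|$ in $L$ and put $L_a=\beta(D)L$. Then (a) holds. The function $L-L_a$ and all its derivatives are $O(\la y\ra^{-2\rho})$, so we may include it in $S$. Thus $S_a=S+Z\beta/|y|$.

The bound \eqref{AS} holds uniformly for translates of $S$ by vectors of length at most one, hence for the mollifications $S^{(k)}$. By \eqref{w} and \eqref{LP},
\[
\|S^{(k)}f\|_{Y'}\le C\|w_1^{-1}S^{(k)}f\|_{H^\sigma}\le C\|w_1f\|_{H^\tau},\qquad
\|w_1f\|_{H^{\sigma+1}}\le C\|f\|_Y .
\]
As $\tau<\sigma+1$, this gives \eqref{P} for $S^{(k)}$.

Let now $d=3$, $r=\sigma-\theta\in(0,1/2)$, and let $K$ be a mollification of $\beta/|y|$. It is supported in a fixed ball, and $|\pa^\alpha K|\le C_\alpha|y|^{-1-|\alpha|}$ uniformly in $k$. We use Hardy's inequality $\||y|^{-\gamma}f\|\le C\|f\|_{H^\gamma}$, $0\le\gamma<3/2$, and its dual. They show that a function $O(|y|^{-1})$ maps $H^r$ to $H^{r-1}$, and that a function $O(|y|^{-2})$ maps $H^{r+1}$ to $H^{r-1}$. Also $yK$ is bounded on $H^{\pm1}$, hence on $H^{r-1}$. Expanding $\nabla(Kf)$ and $\Delta(yKf)$ we obtain
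\[
\|Kf\|_{H^r}+\|yKf\|_{H^{r+1}}\le C\|w_1f\|_{H^{r+1}} .
\]
Since $w_\nu^{-1}\le\nu^{-\theta}\la\nu y\ra$, commuting $y$ with $P_\nu$ shows that the left side controls $\|Kf\|_{Y'}$. As $r<\sigma$, \eqref{P} follows again.
\end{proof}

\section{Smoothing estimate and existence of propagators}\label{s3}

Put $s_0=\sigma+1/2$. The hypotheses are invariant under translation and reversal of time, so we consider $t_0=0$ and positive times. The potentials $V_a^{(k)}=L_a+S_a^{(k)}$ lie in $C_b^\infty$ uniformly in $t$. Hence the Dyson series gives a unitary propagator for them which preserves every $H^m$.

\begin{theorem}\label{key}
Let $u$ be the solution for the potentials $V_a^{(k)}$ with $u(0)=\ph\in H^\infty$. Then, with $C$ independent of $k$ and $T$,
\begin{equation}\label{keyest}
\|u(T)\|_{H^{s_0}}^2+\sum_a\int_0^T\|u\|_{Y_a}^2dt
\le C\|\ph\|_{H^{s_0}}^2+C\sum_a\int_0^T\|w_1(x^a)u\|^2dt .
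\end{equation}
\end{theorem}

The proof is given in \S\ref{s5}. We first remove the regularization.

\begin{proposition}\label{ex}
Under Assumption \ref{A}, for $\ph\in H^{s_0}$ there is a unique solution $u\in L^\infty_{\rm loc}(\R,H^{1/2})$ of \eqref{SE} with $u(0)=\ph$. It is continuous in $L^2$, $\|u(t)\|=\|\ph\|$, and
\begin{equation}\label{top}
\|u(T)\|_{H^{s_0}}^2\le C\|\ph\|_{H^{s_0}}^2+C\sum_a\int_0^T\|w_1(x^a)u\|^2dt .
\end{equation}
\end{proposition}

\begin{proof}
A solution in this class is locally Lipschitz in $H^{-3/2}$, hence continuous in $L^2$. With $J=(1-\ep\Delta)^{-1}$ we have $\frac d{dt}\|Ju\|^2=2\im(JVu,Ju)$. By Lemma \ref{dec} this tends boundedly to $2\im(Vu,u)=0$ as $\ep\to0$. So the norm is conserved, and uniqueness follows.

Let $u_k$ be the solutions for $V_a^{(k)}$ with data $\ph_k\in H^\infty$ tending to $\ph$ in $H^{s_0}$. On compact intervals they are bounded in $H^{s_0}$ by \eqref{keyest}, and equicontinuous in $H^{-3/2}$. A subsequence therefore converges weakly in $H^{s_0}$, for every $t$, to some $u(t)$. For a test function $f$ we have $V^{(k)}(t)f\to V(t)f$ boundedly in $L^2$, so $u$ solves \eqref{SE}. Since $\|u_k(t)\|\to\|\ph\|=\|u(t)\|$, the convergence is strong in $L^2$. Hence \eqref{top} follows from \eqref{keyest}.
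\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s4}

By Proposition \ref{ex} and density the solutions define a unique unitary propagator. The integrals in \eqref{top} are at most $T\|\ph\|^2$. Therefore, with $\Lambda=1+T^{1/(2s_0)}$,
\[
\|(\Lambda+|D|)^sU(T,0)\ph\|\le C\|(\Lambda+|D|)^s\ph\|
\]
holds for $s=s_0$ with $C$ independent of $T$. It also holds for $s=0$, and so, by complex interpolation, for $0\le s\le s_0$. This gives \eqref{main}.\qed

\section{Proof of Theorem \ref{key}}\label{s5}

We need cutoffs to half spaces which ignore the relative momentum of every slow pair. The construction is that of Graf's vector field \cite{Gr}.

\begin{lemma}\label{graf}
There is $c_0\in(0,1)$ such that for each unit vector $\omega\in X$ there is $\chi_\omega\in C_b^\infty(X)$, $0\le\chi_\omega\le1$, which vanishes for $\omega\cdot\xi\le1$, equals one for $\omega\cdot\xi\ge2$, and satisfies, for every pair $b$,
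\begin{equation}\label{flat}
\chi_\omega(\xi)=\chi_\omega(\xi_b)\quad\text{if }|\xi^b|\le c_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the finite family consisting of $X$ and all intersections of the $X_b$. Choose $K\ge1$ such that $\dist(\xi,F\cap F')\le K(\dist(\xi,F)+\dist(\xi,F'))$ for $F,F'\in\mathcal F$. Put $r_F=2c_0(4K)^{\operatorname{codim}F}$, with $c_0$ so small that all $r_F\le1/4$. Let $F(\xi)$ be the first element, in a fixed enumeration of $\mathcal F$, which maximizes
\[
r_F^2-\dist(\xi,F)^2,
\]
and let $\pi(\xi)$ be the orthogonal projection of $\xi$ on $F(\xi)$. Comparison with $X$ shows that every maximizer has $\dist(\xi,F)\le r_F$. In particular $|\pi(\xi)-\xi|\le1/4$.

Let $|\xi^b|\le2c_0$. Then every maximizer $F$ lies in $X_b$. Otherwise $F'=F\cap X_b$ would have $r_{F'}\ge4Kr_F$ and $\dist(\xi,F')\le2Kr_F$, giving a value larger than $r_F^2$. The same applies to $\xi_b$. For $F\subset X_b$ we have $\dist(\xi,F)^2=|\xi^b|^2+\dist(\xi_b,F)^2$. Hence $F(\xi)=F(\xi_b)$ and $\pi(\xi)=\pi(\xi_b)$. Now take for $\chi_\omega$ the convolution of the indicator of $\{\omega\cdot\pi(\xi)\ge3/2\}$ with a smooth probability density supported in $|\xi|\le c_0$.
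\end{proof}

\begin{lemma}\label{loc}
Let $G$ be a product of a fixed number of factors, each of which is either a bounded scalar function of $x$ or an operator $m(D/\lam)$ with scalar $m\in C_b^\infty(X)$. Then, uniformly in $\lam\ge1$ and with the weights evaluated at $x^b$,
\[
\|w_\lam Gw_\lam^{-1}\|\le C,\qquad\|w_1^{-1}[L_b,G]w_1^{-1}\|\le C .
\]
\end{lemma}

\begin{proof}
Tile $X$ by cubes of side $1/\lam$. For any two of them and every $M$,
\begin{equation}\label{cubes}
\|\one_IG\one_J\|\le C_M\la\lam\dist(I,J)\ra^{-M}.
\end{equation}
Indeed $m$ is a multiplier of $H^M$, so $\la\lam(x-x_0)\ra^Mm(D/\lam)\la\lam(x-x_0)\ra^{-M}$ is bounded uniformly in $\lam$ and $x_0$. Also \eqref{cubes} is stable under products. The first bound now follows from \eqref{w} and Schur's test.

By Lemma \ref{dec}(a), $|L_b(y)-L_b(y')|\le C\la y-y'\ra^3w_1(y)w_1(y')$. In $\one_I[L_b,G]\one_J$ we may subtract from $L_b$ its value at the centre of $J$. It follows that $w_1^{-1}[L_b,G]w_1^{-1}$ satisfies \eqref{cubes} too, and Schur's test applies again.
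\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
1) \emph{The observable.} Fix a pair $a$, a unit vector $\omega\in X^a$ and a dyadic $\lam\ge\lam_0:=4/c_0$. Let $\eta\ge0$ be a nonzero Schwartz function on $\R$ with spectrum in $[-c_0/8,c_0/8]$. On $\R$ define
\[
g=w_\lam*\lam\eta(\lam\,\cdot),\qquad \phi(z)=1+\int_z^\infty g^2 .
\]
By \eqref{w}, $g\simeq w_\lam$ and $1\le\phi\le C$ uniformly in $\lam$. The spectrum of $g$ lies in $[-c_0\lam/8,c_0\lam/8]$, and that of $\phi$ in $[-c_0\lam/4,c_0\lam/4]$. We evaluate both at $z=\omega\cdot x$ and set
\[
Q=\chi_\omega(D/\lam)\,\phi\,\chi_\omega(D/\lam),\qquad u_{\omega,\lam}=\chi_\omega(D/\lam)u .
\]
Then $(Qu,u)\simeq\|u_{\omega,\lam}\|^2$. We have $i[-\Delta,\phi]=-2g(\omega\cdot D)g$, and $gu_{\omega,\lam}$ has spectrum in $\omega\cdot\xi\ge\lam/2$. Since $|\omega\cdot x|\le|x^a|$, we get
\begin{equation}\label{heis}
\frac d{dt}(Qu,u)+c\lam\|w_\lam(x^a)u_{\omega,\lam}\|^2\le\sum_b|([V_b^{(k)},Q]u,u)| .
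\end{equation}

2) \emph{The potentials.} Fix a pair $b$. In this step $P_\nu=P_\nu^b$, $S=S_b^{(k)}$, and weights are evaluated at $x^b$. The operator $Q_b=\chi_\omega(D_b/\lam)\,\phi\,\chi_\omega(D_b/\lam)$ commutes with functions of $x^b$. So we may replace $Q$ by $R=Q-Q_b$ in the term $b$ of \eqref{heis}.

By \eqref{flat}, $R$ annihilates functions with spectrum in $|\xi^b|\le3c_0\lam/4$. It enlarges spectra by at most $c_0\lam/4$, and so does $L_b$. Thus each of the selfadjoint operators $G=R$ and $G=i[L_b,R]$ annihilates functions with spectrum in $|\xi^b|\le c_0\lam/2$ and enlarges spectra by at most $c_0\lam/2$. Consequently $P_{\nu'}GP_\nu=0$ unless
\begin{equation}\label{range}
\nu,\nu'\ge c_0\lam/4,\qquad 1/8\le\nu/\nu'\le8 .
\end{equation}
As $S$ is Hermitian, $|([S,R]u,u)|\le2|(Ru,Su)|$. Lemma \ref{loc} and \eqref{w} give, with sums over \eqref{range},
\begin{align*}
|([S,R]u,u)|&\le C\sum(\nu/\lam)^\theta\|w_\nu P_\nu u\|\,\|w_{\nu'}^{-1}P_{\nu'}Su\|,\\
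|([L_b,R]u,u)|&\le C\sum\|w_1P_\nu u\|\,\|w_1P_{\nu'}u\| .
\end{align*}
Multiply by $\lam^{2s_0}$ and sum first over $\lam\le4\nu/c_0$. Since $2s_0=2\sigma+1>\theta$, Schwarz's inequality and \eqref{P} yield, for any $\ep>0$,
\begin{equation}\label{err}
\begin{split}
\sum_{\lam\ge\lam_0}\lam^{2s_0}|([V_b^{(k)},Q]u,u)|
&\le C\|u\|_{Y_b}\|Su\|_{Y_b'}+C\sum_\nu\nu^{2\sigma+1}\|w_1P_\nu u\|^2\\
&\le\ep\|u\|_{Y_b}^2+C_\ep\|w_1u\|^2 .
\end{split}
\end{equation}

3) \emph{Summation.} Let $\omega$ run over the $2d$ vectors $\pm\omega_j$, where $\{\omega_j\}$ is an orthonormal basis of $X^a$. For $\nu\ge2$ a partition of unity gives $P_\nu^a=\sum_\omega m_\omega(D^a/\nu)$, with $m_\omega\in C_0^\infty(X^a)$ supported in $\omega\cdot\xi\ge1/(4\sqrt d)$. Fix a dyadic $J\ge8\sqrt d$ and let $\lam=\nu/J$. Then $m_\omega(D^a/\nu)u=m_\omega(D^a/\nu)u_{\omega,\lam}$. We use this identity and Lemma \ref{loc} for $\nu\ge J\lam_0$, and estimate the finitely many other terms directly. The result is
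\begin{align*}
\|u\|_{Y_a}^2&\le C\sum_\omega\sum_{\lam\ge\lam_0}\lam^{2s_0+1}\|w_\lam(x^a)u_{\omega,\lam}\|^2+C\|w_1(x^a)u\|^2,\\
\|\la D^a\ra^{s_0}u\|^2&\le C\sum_\omega\sum_{\lam\ge\lam_0}\lam^{2s_0}\|u_{\omega,\lam}\|^2+C\|u\|^2\le C'\|u\|_{H^{s_0}}^2 .
\end{align*}
Multiply \eqref{heis} by $\lam^{2s_0}$, integrate over $[0,T]$, and sum over $\lam$, $\omega$ and $a$. By \eqref{err},
\begin{multline*}
\sum_a\Big(\|\la D^a\ra^{s_0}u(T)\|^2+\int_0^T\|u\|_{Y_a}^2dt\Big)\\
\le C\|\ph\|_{H^{s_0}}^2+\sum_b\int_0^T\big(C\ep\|u\|_{Y_b}^2+C_\ep\|w_1(x^b)u\|^2\big)dt .
\end{multline*}
All terms are finite because $u\in C(\R,H^\infty)$, so those with the factor $\ep$ can be absorbed. Finally, the component $D_0$ of $D$ in $\bigcap_aX_a$ commutes with $H(t)$, and $|\xi|\le C(|\xi_0|+\sum_a|\xi^a|)$. This proves \eqref{keyest}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s6}

As in \cite{Ya}, we follow Iorio and O'Carroll \cite{IO} in distinguishing disjoint and overlapping pairs. We reach the critical class by the bilinear method of Keel and Tao \cite{KT}. Related Strichartz estimates in pair coordinates are in \cite{Ho,CGMZ}. In this section $\|\cdot\|_2$ is the norm of $L^2(\R\times X)$, and $\Gamma f(t)=\int_{t_0}^te^{i(t-r)\Delta}f(r)dr$.

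\begin{lemma}\label{str}
Let $d\ge3$ and let $A=A(t,x^a)\ge0$, $B=B(t,x^b)\ge0$ satisfy $[A]_d,[B]_d\le1$. Then
\[
\|Ae^{it\Delta}\ph\|_2\le C\|\ph\|,\qquad \sup_t\|\Gamma(BF)(t)\|+\|A\Gamma(BF)\|_2\le C\|F\|_2 .
\]
\end{lemma}

\begin{proof}
By Sobolev's inequality in Lorentz spaces $B$ maps $L^2$ to $H^{-1}$, so $\Gamma(BF)$ is defined. By approximation we may assume that $A,B$ take values in $\{0\}\cup[1/M,M]$ for some $M$, and that $F,G$ have compact support in time. It suffices to prove
\begin{equation}\label{bil}
\Big|\iint_{r<t}\big(e^{i(t-r)\Delta}B(r)F(r),A(t)G(t)\big)\,dr\,dt\Big|\le C\|F\|_2\|G\|_2 .
\end{equation}
Indeed, its case $a=b$, $A=B$ gives the first two bounds by the $TT^*$ argument.

1) Let $\mathbf n_a\cdot\mathbf n_b\ne0$. Let $A_k$ and $G_k$ be the restrictions of $A$ and $G$ to $\{2^{-k}<A\le2^{1-k}\}$, and define $B_l$, $F_l$ likewise. Then $\|A_k(t)\|_{L^p(\R^d)}\le C2^{k(d/p-1)}$ for $2\le p\le\infty$, and similarly for $B_l$. Take a Whitney decomposition of $\{r<t\}$ into dyadic squares $I\times J$ with $|I|=|J|=2^j\simeq\dist(I,J)$. The contribution of $A_k$, $B_l$ and one square is at most
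\begin{equation}\label{sq}
C\min\big(2^{j/2-\max(k,l)},\,2^{(k+l-j)(d/2-1)}\big)\|\one_IF_l\|_2\|\one_JG_k\|_2 .
\end{equation}

To see the first bound, write the contribution as $(\int_Ie^{-ir\Delta}B_lF_l\,dr,\int_Je^{-it\Delta}A_kG_k\,dt)$. Estimate the factor with the larger index by the sup norm of its weight and Schwarz's inequality in time. Estimate the other by the $L^d$ norm of its weight and the dual endpoint Strichartz inequality \cite{KT} in its pair variable.

For the second bound, note that $e^{it\Delta_{x_a}}$ is unitary and commutes with $A_k$. For fixed $x_a$, the variable $x^b$ equals $(\mathbf n_a\cdot\mathbf n_b)x^a$ plus a constant. Estimating the Hilbert--Schmidt norm in $x^a$ therefore gives
\[
\|A_k(t)e^{i(t-r)\Delta}B_l(r)\|\le C|t-r|^{-d/2}\|A_k(t)\|_{L^2(\R^d)}\|B_l(r)\|_{L^2(\R^d)},
\]
and \eqref{sq} follows.

Sum \eqref{sq} over the squares of a given size by Schwarz's inequality. Then sum over $j$, using the first bound for $j\le k+l+|k-l|/2$ and the second otherwise. We obtain $C2^{-|k-l|/4}\|F_l\|_2\|G_k\|_2$. The $F_l$ have disjoint supports, as do the $G_k$, so \eqref{bil} follows. In particular the first estimate of the lemma is proved.

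2) Let $\mathbf n_a\cdot\mathbf n_b=0$. Then $A$ commutes with $\Delta_{x^b}$ and $B$ with $\Delta_{x_b}$. Hence the integrand in \eqref{bil} equals $(A(t)e^{i(t-r)\Delta_{x_b}}F(r),B(r)e^{i(r-t)\Delta_{x^b}}G(t))$. Its modulus is at most
\[
\|A(t)e^{i(t-r)\Delta}F(r)\|\,\|B(r)e^{i(r-t)\Delta}G(t)\| .
\]
Schwarz's inequality in $(r,t)$ and the first estimate of the lemma give \eqref{bil}.
\end{proof}

Let $\mathcal X$ be the Banach space of $u\in C(\R,L^2)$ with finite norm
\[
\|u\|_{\mathcal X}=\sup_t\|u(t)\|+\max_a\sup_{[A]_d\le1}\|A(t,x^a)u\|_2 .
\]
This norm is invariant under translations in $x$. For $W=W(t,x^b)$, Lemma \ref{str} with $B$ a multiple of $|W|^{1/2}$ gives
\begin{equation}\label{GW}
\|\Gamma(Wu)\|_{\mathcal X}\le C[W]_{d/2}^{1/2}\||W|^{1/2}u\|_2\le C[W]_{d/2}\|u\|_{\mathcal X}.
\end{equation}
Choose $\kappa_0$ so that $\Gamma V$ has norm at most $1/2$ on $\mathcal X$. Then $u=e^{i(t-t_0)\Delta}\ph-i\Gamma Vu$ has a unique solution in $\mathcal X$, and $\|u\|_{\mathcal X}\le C\|\ph\|$. By the first inequality in \eqref{GW}, any solution of the class in (1) belongs to $\mathcal X$ on compact intervals. So it coincides with $u$.

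Let $\delta_hu=u(\cdot+h)-u$. We claim that
\[
\|\delta_{h_1}\cdots\delta_{h_m}u\|_{\mathcal X}\le C_m|h_1|\cdots|h_m|\,\|\ph\|_{H^m}.
\]
The function $v=\delta_{h_1}\cdots\delta_{h_m}u\in\mathcal X$ solves the same integral equation with additional terms $-i\Gamma(Wv')$. Here $W$ is a difference of some $V_b$ of order at least one, and $v'$ is a translate of the complementary difference of $u$. Since $L^{d/2,\infty}$ is normable, $[W]_{d/2}$ is at most a constant times the product of the corresponding $|h_i|$. The claim follows from \eqref{GW} by induction on $m$, with no further smallness. Letting $h_i\to0$ proves (1).

Under the hypotheses of (2), the solutions of Proposition \ref{ex} belong to the class in (1), by Lemma \ref{dec}. Since $w_1=\la y\ra^{-1}\in L^{d,\infty}$, the integrals in \eqref{top} are at most $C\|u\|_{\mathcal X}^2\le C\|\ph\|^2$. This proves (2) for $s=s_0$, and interpolation gives the rest.\qed

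\section{Proof of Theorem \ref{T3}}\label{s7}

We let only one pair interact. The other variables then move freely, and it suffices to treat $-\Delta+V(t,y)$ on $\R^d$. Fix a real even $W\in C_0^\infty(\R^d)$ such that $H_W=-\Delta+W$ has a lowest eigenvalue $-E<0$. Its normalized eigenfunction $\psi>0$ is even and decays exponentially with all derivatives. We ionize this state slowly. Fix $0\le\zeta\in C_0^\infty(\R^d)$, $\zeta\ne0$, and put
\[
V_\lam(t,y)=W(y)+2\ep\zeta(y)\cos\big(\lam y_1-(\lam^2+E)t\big),\qquad\ep=\lam^{-\sigma}.
\]
These potentials satisfy \eqref{AS} with $\tau=\sigma$, uniformly in $\lam\ge1$.

\begin{lemma}\label{ion}
There are $c,\gamma>0$ such that, for large $\lam$ and $\lam^{-1/2}\le T\le\gamma\lam^{2\sigma+1}$, the solution for $V_\lam$ with $u(0)=\psi$ satisfies
\[
\|\one_{|D|\ge\lam/2}u(T)\|\ge c\mu,\qquad\mu:=T^{1/2}\lam^{-\sigma-1/2}.
\]
\end{lemma}

\begin{proof}
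Let $z_0=\zeta\psi$, $h_\pm=e^{\pm i\lam y_1}z_0$ and $k(t)=e^{-it(H_W-\lam^2)}h_+$. Let $B$ be a ball containing the supports of $W$ and $\zeta$. We claim that for $0\le t\le\lam^{2\sigma+1}$ and every $M$,
\begin{equation}\label{k}
\|\one_Bk(t)\|\le C\la\lam t\ra^{-2},\qquad\|\one_{|D|<\lam/2}k(t)\|\le C_M\lam^{-M}.
\end{equation}
Write $k(t,y)=e^{i\lam y_1}z(t,y-2\lam te_1)$. Then $i\pa_tz=-\Delta z+W(y+2\lam te_1)z$ and $z(0)=z_0$. Commuting with $y^\alpha\pa^{\alpha'}$ and using Gronwall's inequality, we see that $z(t)$ is bounded in $\mathcal S$ for $0\le t\le1$, uniformly in $\lam$. This gives \eqref{k} for $t\le1$. For $t\ge1$, the free solution $\tilde z(t)=e^{i(t-1)\Delta}z(1)$ satisfies $\|\la y\ra^M\tilde z(t)\|\le Ct^M$. Its norm on $B-2\lam te_1$ is thus $O(\lam^{-M})$, and Duhamel's formula gives $\|z(t)-\tilde z(t)\|\le Ct\lam^{-M}$. As $M$ is arbitrary, \eqref{k} follows.

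The first order terms of the perturbation series around $H_W$ are
\begin{align*}
v_+(t)&=-i\ep e^{-i\lam^2t}\int_0^tk(r)\,dr,\\
v_-(t)&=-i\ep e^{i(\lam^2+2E)t}\int_0^te^{-ir(H_W+\lam^2+2E)}h_-\,dr .
\end{align*}
We have $\|\one_Bv_+\|\le C\ep/\lam$ by \eqref{k}, and $\|v_-\|\le C\ep/\lam^2$ since $H_W\ge-E$. By Duhamel's formula,
\[
\|u(T)-e^{iET}\psi-v_+(T)-v_-(T)\|\le\int_0^T\|(V_\lam-W)(v_++v_-)\|dt\le C\mu^2 .
\]
Moreover, by \eqref{k} and dominated convergence,
\begin{multline*}
\mu^{-2}\|v_+(T)\|^2=2\re\int_0^{\lam T}\Big(1-\frac r{\lam T}\Big)(k(r/\lam),h_+)\,dr\\
\longrightarrow2\int_0^\infty\!\!\int z_0(y-2re_1)z_0(y)\,dy\,dr>0
\end{multline*}
as $\lam\to\infty$, uniformly in $T$. Since $\mu\ge\ep\lam^{-3/4}$, the norms of $v_-(T)$, $\one_{|D|<\lam/2}v_+(T)$ and $\one_{|D|\ge\lam/2}\psi$ are $o(\mu)$. As $\mu\le\gamma^{1/2}$, the lemma follows for small $\gamma$.
\end{proof}

We prove (1). Let $V=W$ for $t<t_1=0$, and suppose $V$ has been defined up to time $t_l$. Put $\ph_l=U(0,t_l)\psi\in H^\infty$. Let $V(t)=V_\lam(t-t_l)$ on $[t_l,t_{l+1})$, where $t_{l+1}=t_l+\gamma\lam^{2\sigma+1}$. For large $\lam$, Lemma \ref{ion} gives
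\[
\|U(t_{l+1},0)\ph_l\|_{H^s}\ge c\lam^s\ge c'\,t_{l+1}^{s/(2\sigma+1)} .
\]
Since $\ph_l$ does not depend on $\lam$, we can choose $\lam=\lam_l\geq l$ so that this exceeds $l\,\Omega(t_{l+1})\|\ph_l\|_{H^s}$. The uniform boundedness principle yields (1).

For (3) we do the same with $\sigma=l$ at the $l$-th stage, and switch the oscillating term on and off smoothly during additional intervals of unit length. Switching it on changes the state by $O(\lam_l^{-l})$ in $L^2$, which is negligible for large $\lam_l$. The derivative $\pa_t^j\pa_y^\alpha$ of this term is $O(\lam_l^{2j+|\alpha|-l})$, hence bounded in $l$.

For (2) we use $V_{\lam_l}$ on disjoint subintervals of $[0,1]$ of length $2^{-l}$, with $\lam_l\ge4^l$ so large that $2^{-l/2}\lam_l^{s-\sigma-1/2}\to\infty$.\qed

\begin{remark}
The weights in Assumption \ref{A} cannot be replaced by translation invariant conditions such as those of \cite{Ya}. Let $q(t)=t^{3/2}e_1$ and $z=y-q(t)$. Up to a time dependent phase, $e^{i\dot q\cdot z/2}\psi(z)$ is a solution for the potential $W(z)-\ddot q\cdot z/2$. Multiply the linear term by $\beta(z/\log^2t)$. For large $t$ the potential is then bounded in every $W^{m,p}$, and the error in the equation is integrable in time. Hence some solution with Schwartz data has $\|u(t)\|_{H^1}\ge ct^{1/2}$.
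\end{remark}

\section{Proof of Theorem \ref{T4}}\label{s8}

Particles $1$ and $3$ will throw particle $2$ back and forth. Catching and releasing a wave packet by a time dependent control is an idea familiar from quantum optics \cite{CZKM}. We obtain the control by solving the continuity equation for a phase. Let $W,\psi,E$ be as in \S\ref{s7}, with $d=1$.

\begin{lemma}\label{catch}
Let $0<\delta<1$, $l\in\mathbb N$ and constants $C_k$ be given, and let $T$ be sufficiently large in terms of these. Let $I=[t_1,t_2]$ have length $T$. Let $g$ be a Schwartz solution of $i\pa_tg=-\pa_y^2g$ with $\|g\|=1$ such that
\[
|\pa_y^kg|\le C_kT^{-1/2}\ \text{ on }I\times\R\quad(k\ge0),\qquad
\|\one_{y>-1}g(t_1)\|,\ \|\one_{y<1}g(t_2)\|\le\delta .
\]
Then there is a real $V_1\in C^\infty(I\times\R)$, compactly supported in $y$, with $\la y\ra^l|\pa_y^kV_1|\le1$ for $k\le l$, such that the propagator of $H_W+V_1$ satisfies
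\[
\|U(t_2,t_1)g(t_1)-e^{iEt_2}\psi\|\le C\delta
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
In this proof $O(T^{-p})$ denotes a function which obeys this bound together with all its derivatives in $(t,y)$. The constants may depend on $\delta$, on the $C_k$, and on $R$ once $R$ has been chosen.

Let $\Theta$ be smooth, $0\le\Theta\le1$, with $\Theta=1$ for $y\le-1$ and $\Theta=0$ for $y\ge1$. Take $\zeta\in C_0^\infty$ with $(\zeta,\psi)=1$ and put $f=\Theta g-(\Theta g,\psi)\zeta$, so that $f\perp\psi$. Then $r_0=(i\pa_t-H_W)f$ is $O(T^{-1/2})$ and is supported in a fixed interval. Hence $\frac d{dt}\|f\|^2=2\im(r_0,f)=O(T^{-1})$. Define
\[
A(t)=(1+2\delta^2-\|f(t)\|^2)^{1/2},\qquad u_0=f+Ae^{iEt}\psi .
\]
For large $T$ we have $A\ge\delta$, $\dot A=O(T^{-1})$ and
\begin{equation}\label{ends}
\|u_0(t_1)-g(t_1)\|+\|u_0(t_2)-e^{iEt_2}\psi\|\le C\delta .
\end{equation}
The remainder $r=(i\pa_t-H_W)u_0=r_0+i\dot Ae^{iEt}\psi$ satisfies $\im(r,u_0)=0$, because $\|u_0\|$ is constant.

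With $\beta_R=\beta(y/R)$ write $r=r_1+r_2$, where
\[
r_2=i\dot Ae^{iEt}(1-\beta_R)\psi+i\kappa(t)\beta_Ru_0
\]
and the real function $\kappa$ is determined by $\im(r_2,u_0)=0$. If $R$ and then $T$ are large, $(\beta_Ru_0,u_0)\ge\delta^2/2$. Thus $\kappa=O(T^{-1})$ and $\|r_2\|\le C\delta^{-2}|\dot A|\,\|(1-\beta_R)\psi\|$. We fix $R$, independently of $T$, so that $\int_I\|r_2\|dt\le\delta$ and $r_0$ is supported in $J=[-2R,2R]$. Then $r_1=O(T^{-1/2})$ is supported in $J$, and $\im(r_1,u_0)=0$.

Since $\psi>0$, we have $|u_0|\ge c>0$ on $I\times J$ for large $T$. Hence there is a real $\vartheta=O(T^{-1/2})$, vanishing to the left of $J$ and independent of $y$ to the right of $J$, such that
\[
\pa_y(|u_0|^2\vartheta_y)=-\im(r_1\overline{u_0}) .
\]
This equation says that
\[
V_2=\frac{r_1+2i\vartheta_y\pa_yu_0+i\vartheta_{yy}u_0}{u_0}-\vartheta_t-\vartheta_y^2
\]
is real, the fraction being zero outside $J$. Also $V_2=O(T^{-1/2})$, and a direct computation gives
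\[
(i\pa_t-H_W-V_2)(e^{i\vartheta}u_0)=e^{i\vartheta}r_2 .
\]
Put $V_1=\beta(y/\log^2T)V_2$. It satisfies the required bounds for large $T$. On the support of $V_2-V_1$ we have $y\ge\log^2T$ and $u_0=Ae^{iEt}\psi$. So $\int_I\|(V_2-V_1)u_0\|dt\to0$ as $T\to\infty$. Duhamel's formula and \eqref{ends} finish the proof.
\end{proof}

By reflection in $y$, a packet crossing the origin in either direction can be caught. By time reversal, $\psi$ can likewise be released into such a packet, up to a phase and an error $C\delta$. We apply this to the free Gaussians
\[
g_{q,v}(t)=e^{it\pa_y^2}\big(\pi^{-1/4}e^{ivy/2}e^{-(y-q)^2/2}\big).
\]
The density $|g_{q,v}(t)|^2$ has mean $q+vt$ and variance $1/2+2t^2$. The momentum has mean $v/2$ and variance $1/2$. Also $|\pa_y^kg_{q,v}(t)|\le C_{k,v}t^{-1/2}$ uniformly in $q$. A product of two such Gaussians is isotropic, so it is a product of the same kind in \emph{every} orthonormal coordinate system of the plane.

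Only the pairs $a=(1,2)$ and $b=(2,3)$ will interact, so we may work in the plane $X^a+X^b$. The lines $x^a=0$ and $x^b=0$ bound a sector of angle $\alpha\in(0,\pi/2)$. Let $(z,y)$ be orthonormal coordinates such that its first side is $\{z>0,\,y=0\}$, with $y=\pm x^a$ positive in the sector. The corresponding coordinates for the second side are
\[
\tilde z=z\cos\alpha+y\sin\alpha,\qquad\tilde y=z\sin\alpha-y\cos\alpha .
\]

We describe one stage. It starts from $\Psi(t)=g_{q,v}(t,z)e^{iEt}\psi(y)$, with $v$ large. This is an exact solution for $V_a=W$, $V_b=0$. We keep these potentials up to time $T/2$, where $T$ is very large in terms of $q$, $v$ and the number $l$ of the stage.

During $[T/2,3T/2]$ we keep $V_b=0$ and choose $V_a$ so as to release $\psi$ into the Gaussian with centre $2v(t-T)\tan\alpha$. The resulting product of Gaussians also factorizes in $(\tilde z,\tilde y)$. Its $\tilde y$-centre is $(q+v(2T-t))\sin\alpha$, and its $\tilde z$-velocity is $Kv$, where
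\[
K=\frac{1+\sin^2\alpha}{\cos\alpha}>1 .
\]
During $[3T/2,5T/2]$ we put $V_a=0$ and choose $V_b$ so as to catch the $\tilde y$-factor.

At the ends of both intervals the relevant centre is at distance at least $cvT$ from the origin, on opposite sides. By Chebyshev's inequality, Lemma \ref{catch} applies with $\delta=C/v$. Up to a phase and an error $C/v$, the stage thus produces $g_{\tilde q,Kv}(t,\tilde z)e^{iEt}\psi(\tilde y)$ for some $\tilde q$. This has the form of $\Psi$ with the two sides exchanged.

Iterating, we obtain potentials bounded in $\mathcal S(\R)$, times $t_l\to\infty$, velocities $v_l=K^lv_0$, and unit vectors $\Psi_l$ such that
\[
\|U(t_{l+1},t_l)\Psi_l-\Psi_{l+1}\|\le C/v_l .
\]
Hence $U(0,t_l)\Psi_l$ converges to a unit vector $\ph$. For $t_l\le t\le t_{l+1}$, the state $U(t,0)\ph$ lies within $C/v_l$ of a product state in which one factor is a Gaussian $g_{q,v}$ with $v\ge v_l$. Since $v_l\to\infty$, Theorem \ref{T4} follows.\qed

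\end{document}
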